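\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vU}{\vc{U}}
\newcommand{\vv}{\vc{v}}
\newcommand{\vw}{\vc{w}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tA}{\mathbb{A}}
\newcommand{\tS}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}^{\gamma}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Om}{\overline{\Omega}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\law}[1]{\par\medskip\centerline{\textsc{#1}}\nopagebreak}

\begin{document}

\title{A simple proof of the velocity gradient criterion\\ for the Navier--Stokes--Fourier system}
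\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feireisl, Novotn\'y and Sun proved that a dissipative solution of the Navier--Stokes--Fourier system with data in $W^{3,2}$ is classical if its velocity gradient is bounded. We give a simpler proof. The density is Lipschitz along trajectories, so it extends continuously to a hypothetical blow-up time. This qualitative fact allows maximal regularity to replace the whole hierarchy of energy estimates. Only linear theory is quoted.
\end{abstract}

{\bf Key words:} Navier--Stokes--Fourier system, dissipative solution, conditional regularity

\tableofcontents

\section{Introduction}

A viscous, compressible and heat conducting gas filling a bounded container $\Omega\subset\R^3$ has three state variables: the density $\vr$, the absolute temperature $\vt$, and the velocity $\vu$. They start from
\begin{equation}\label{data}
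\vr(0,\cdot)=\vr_0,\qquad \vt(0,\cdot)=\vt_0,\qquad \vu(0,\cdot)=\vu_0
\end{equation}
and evolve according to the \emph{Navier--Stokes--Fourier system}:
\law{Equation of continuity:}
\begin{equation}\label{mass}
\partial_t\vr+\Div(\vr\vu)=0;
\end{equation}
\law{Momentum equation:}
\begin{equation}\label{mom}
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla p=\Div\tS;
\end{equation}
\law{Total energy balance:}
\begin{equation}\label{ener}
\partial_t\Big(\frac12\vr|\vu|^2+\vr e\Big)+\Div\Big[\Big(\frac12\vr|\vu|^2+\vr e+p\Big)\vu\Big]=\Div(\tS\vu)-\Div\vc q.
\end{equation}
The pressure $p$ and the internal energy $e$ are functions of $(\vr,\vt)$. The stress and the heat flux obey
\law{Newton's and Fourier's laws:}
\begin{equation}\label{laws}
\tS=\mu(\vt)\tA(\nabla\vu),\quad \tA(M)=M+M^t-\frac23(\operatorname{tr}M)\mathbb I,\qquad \vc q=-\kappa(\vt)\nabla\vt,
\end{equation}
and the wall imposes
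\law{No-slip and no-flux conditions:}
\begin{equation}\label{bc}
\vu|_{\partial\Omega}=0,\qquad \nabla\vt\cdot\vc n|_{\partial\Omega}=0.
\end{equation}
We write $(\nabla\vu)_{ij}=\partial_ju_i$, $\tA=\tA(\nabla\vu)$, $D_t=\partial_t+\vu\cdot\nabla$ and $L=\Delta+\frac13\nabla\Div$. Thus $\Div\tA=L\vu$ and $\tS:\nabla\vu=\frac\mu2|\tA|^2$.

Regular solutions exist for a short time (Tani \cite{Tani}, Valli \cite{Valli}), and for all times near an equilibrium (Matsumura and Nishida \cite{MN}). For general large data, the global existence theory is a theory of weak solutions.

\subsection{Weak and dissipative solutions}

The entropy $s(\vr,\vt)$ is defined by Gibbs' equation $\vt\dd s=\dd e+p\dd(1/\vr)$, which gives $\vt s_\vt=e_\vt$ and $\vr^2s_\vr=-p_\vt$. For regular solutions of \eqref{mass}, \eqref{mom}, equation \eqref{ener} is equivalent to the
\law{Thermal energy balance:}
\begin{equation}\label{heat}
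\vr e_\vt D_t\vt-\Div(\kappa\nabla\vt)=\tS:\nabla\vu-\vt p_\vt\Div\vu .
\end{equation}

Feireisl and Novotn\'y \cite{FN} constructed global weak solutions. In \cite{FNws} they compared them with arbitrary smooth functions $r>0$, $\Theta>0$, $\vU$, where $\vU|_{\partial\Omega}=0$. With $H_\Theta(\vr,\vt)=\vr e-\Theta\vr s$, the comparison uses the
\law{Relative entropy functional:}
\[
\cE=\int_\Omega E\dd x,\qquad E=\frac12\vr|\vu-\vU|^2+H_\Theta(\vr,\vt)-\partial_\vr H_\Theta(r,\Theta)(\vr-r)-H_\Theta(r,\Theta),
\]
and takes the form of the
\law{Relative entropy inequality:}
\begin{equation}\label{rei}
\cE(\tau)-\cE(0)+\int_0^\tau\!\!\int_\Omega\frac\Theta\vt\Big(\tS:\nabla\vu+\frac{\kappa|\nabla\vt|^2}{\vt}\Big)\dd x\dd t\le\int_0^\tau\!\!\int_\Omega I\dd x\dd t
\end{equation}
for a.a.\ $\tau$. Here $\cE(0)$ is computed from the data \eqref{data}, and
\begin{align*}
I={}&\vr(\vU-\vu)\cdot D_t\vU-p\Div\vU+\tS:\nabla\vU-\vr\big(s-s(r,\Theta)\big)D_t\Theta\\
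&+\frac\kappa\vt\nabla\vt\cdot\nabla\Theta+\Big(1-\frac\vr r\Big)\partial_tp(r,\Theta)-\frac\vr r\,\vu\cdot\nabla p(r,\Theta).
\end{align*}
A \emph{dissipative} solution is required to satisfy \eqref{rei} in place of the field equations.

\subsection{Regularity criteria}

A regularity criterion names a quantity whose boundedness rules out singularities. For strong solutions with constant transport coefficients, Fan, Jiang and Ou \cite{FJO} gave a criterion involving $\nabla\vu$. Criteria involving only the amplitude of the solution appear in \cite{SWZ,FWZ,BFM,ABC,ABCF}. Feireisl, Novotn\'y and Sun \cite{FNS} treated temperature dependent coefficients, for which weak solutions exist, and showed that a bound on $\nabla\vu$ suffices. This is the theorem we reprove. Their argument was later adapted to liquids in \cite{FNS2}.

The proof in \cite{FNS} identifies the dissipative solution with Valli's local solution and bounds the latter in $W^{3,2}$. The bound is reached in stages: energy estimates for $\vt$ and $\vu$, an $L^2$ estimate of $\nabla\vr$, an energy estimate for $\partial_t\vu$, an $L^6$ estimate of $\nabla\vr$, H\"older and $L^p$--$L^q$ estimates for $\vt$, and further rounds of differentiation. The later criteria also rest on energy estimates for time derivatives. The obstacle to a direct use of maximal regularity is that $\vr$ enters the leading coefficients, and transport by a Lipschitz field provides no estimate of its modulus of continuity.

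Our observation is that no such estimate is needed. Along trajectories, $\log\vr$ is Lipschitz in time. At a first singular time the density is therefore a uniform limit of continuous functions, so it has \emph{some} modulus of continuity. That is all maximal regularity asks for. The proof runs as follows.

\begin{itemize}
\item Section \ref{s2} states the theorem and the linear estimates we quote.
\item Section \ref{s3} constructs a local strong solution in $L^6$ and identifies it with the dissipative solution. The results of \cite{Valli,FNws} assume more smoothness than is available here, so both steps are proved directly.
\item Section \ref{s4} continues the strong solution to the final time. This one page replaces the chain of estimates described above, and it differentiates neither the momentum nor the temperature equation.
\item Section \ref{s5} shows that every strong solution with our data is classical. Its one lemma reduces to the Schauder estimate for the Laplacian when $\mu'$ is H\"older continuous. It is proved in order to cover the hypothesis $\mu\in C^1$.
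\end{itemize}

Several ingredients are borrowed. The overall scheme, the scaled temperature and its pointwise bounds come from \cite{FNS}, whose last section also suggests the Krylov--Safonov estimate. The relative entropy computation rearranges that of \cite{FNws}. Maximal regularity for compressible fluids goes back to Solonnikov \cite{Sol2}; see also Danchin \cite{Dan}. It is combined with H\"older estimates of $\vr$ and $\vt$ for a reduced potential flow model in \cite{CMPY}. Section \ref{s5} uses Hoff's differentiation along the flow \cite{Hoff}, the effective viscous flux of \cite{Hoff,Lions}, and a cancellation in even singular integrals familiar from vortex patches \cite{BC}.

\section{Preliminaries, main results}\label{s2}

The constitutive hypotheses are those of \cite{FNS}. With $Z=\vr/\vt^{3/2}$ and $a>0$,
\begin{equation}\label{eos}
p=\vt^{5/2}P(Z)+\frac a3\vt^4,\qquad \vr e=\frac32\vt^{5/2}P(Z)+a\vt^4,\qquad \vr s=\vr S(Z)+\frac{4a}3\vt^3 .
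\end{equation}
Here $P\in C^1[0,\infty)\cap C^3(0,\infty)$, $P(0)=0$, $P'>0$ on $(0,\infty)$, and
\begin{equation}\label{P}
\begin{gathered}
0<\frac{\frac53P(Z)-ZP'(Z)}{Z}<c,\qquad \lim_{Z\to\infty}\frac{P(Z)}{Z^{5/3}}>0,\\
S'(Z)=-\frac32\,\frac{\frac53P(Z)-ZP'(Z)}{Z^2},\qquad \lim_{Z\to\infty}S(Z)=0 .
\end{gathered}
\end{equation}
The functions $\mu,\kappa\in C^1[0,\infty)$ satisfy, with positive constants and $\frac25<\Lambda\le1$,
\begin{equation}\label{coef}
\underline\mu(1+\vt^\Lambda)\le\mu\le\overline\mu(1+\vt^\Lambda),\quad |\mu'|\le c,\qquad \underline\kappa(1+\vt^3)\le\kappa\le\overline\kappa(1+\vt^3).
\end{equation}
Differentiating \eqref{eos} gives
\begin{equation}\label{stab}
p_\vr>0,\qquad \vr e_\vt\ge4a\vt^3,\qquad 0<p_\vt\le\frac23\vr e_\vt .
\end{equation}
By \eqref{P}, $P\le C(Z+Z^{5/3})$ and $0\le S\le C(1+1/Z)$. Hence
\begin{equation}\label{growth}
0\le p,\ \vr e\le C(1+\vr^{5/3}+\vt^4),\qquad 0\le\vr s\le C(1+\vr+\vt^3).
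\end{equation}

\subsection{Weak and dissipative solutions}

We call $\{\vr,\vt,\vu\}$ a \emph{dissipative solution} in $(0,T)\times\Omega$ if $\vr\ge0$ and $\vt>0$ a.e., inequality \eqref{rei} holds for all admissible $\{r,\Theta,\vU\}$, and
\begin{equation}\label{class}
\begin{gathered}
\vr\in L^\infty(0,T;L^{5/3}),\qquad \vr\vu\in L^\infty(0,T;L^{5/4}),\qquad \vt\in L^\infty(0,T;L^4),\\
\vt,\ \vt^3,\ \log\vt\in L^2(0,T;W^{1,2}),\qquad \vu\in L^2(0,T;W_0^{1,\alpha}),\quad \alpha=\frac8{5-\Lambda}.
\end{gathered}
\end{equation}
The class in \cite{FNS} has a few more requirements, which we do not use.

\subsection{Main result}

\begin{Theorem}\label{main}
Let $\Omega\subset\R^3$ be a bounded domain of class $C^{2+\nu}$, and assume \eqref{eos}--\eqref{coef}. Let $\vr_0,\vt_0,\vu_0\in W^{3,2}(\Omega)$, where $\vr_0,\vt_0$ are positive on $\Om$ and $\vt_0,\vu_0$ satisfy \eqref{bc}. If a dissipative solution with these data satisfies
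\begin{equation}\label{G}
G:=\operatorname*{ess\,sup}_{(0,T)\times\Omega}|\nabla\vu|<\infty,
\end{equation}
then it is a classical solution of \eqref{data}--\eqref{bc} in $(0,T)\times\Omega$. No other dissipative solution has the same data.
\end{Theorem}

\emph{Classical} means that, after a change on a null set, $\vr$ and $\vt$ are positive,
\begin{gather*}
\vr,\ \vt,\ \vu,\ \nabla\vt,\ \nabla\vu\in C([0,T]\times\Om),\qquad \nabla\vr,\ \partial_t\vr\in C([0,T]\times\Omega),\\
\partial_t\vt,\ \partial_t\vu,\ \nabla^2\vt,\ \nabla^2\vu\in C((0,T]\times\Omega),
\end{gather*}
and \eqref{data}--\eqref{bc} hold pointwise.

\medskip\noindent{\bf Remark:} {\it This is \cite[Theorem 2.1]{FNS}, without the compatibility condition $\nabla p=\Div\tS$ on $\{0\}\times\partial\Omega$ assumed there. The first derivatives of $\vt$ and $\vu$ that are continuous up to $t=0$ are the spatial ones. For $W^{3,2}$ data, the initial values of $\partial_t\vt$ and $\partial_t\vu$ dictated by the equations need not be bounded.}

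\subsection{Linear parabolic estimates}

Put $Q_\tau=(0,\tau)\times\Omega$ and $\gamma=\min\{\nu,\frac17\}$, and let
\[
W_\tau=L^6(0,\tau;W^{2,6}(\Omega))\cap W^{1,6}(0,\tau;L^6(\Omega)).
\]
We denote by $\cC$ the functions on $\overline Q_\tau$ that are H\"older continuous with exponent $\gamma$ in $x$ and $\gamma/2$ in $t$. By \cite[Chapter II, Lemma 3.3]{LSU},
\begin{equation}\label{emb}
\|v\|_{\cC}+\|\nabla v\|_{\cC}\le C\|v\|_{W_\tau}.
\end{equation}
If $v(0,\cdot)=0$, extension by zero to negative times shows that $C$ stays bounded as $\tau\to0$.

Let $d$, $1/d$ and $\vc b$ be bounded, with $d>0$, and consider the problems
\begin{align}
\partial_tv+\vc b\cdot\nabla v-d\,\Delta v&=f,\qquad \nabla v\cdot\vc n|_{\partial\Omega}=0,\label{N}\\
\partial_t\vv+\vc b\cdot\nabla\vv-d\,L\vv&=\vc f,\qquad \vv|_{\partial\Omega}=0.\label{D}
\end{align}
We quote four facts. Their constants may depend on $\Omega$, on an upper bound for $\tau$, and on the bounds and ellipticity constants of the coefficients.

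\begin{description}
\item[(L1)] \textsc{Maximal regularity} \cite{Sol1,DHP}. Let $d\in C(\overline Q_\tau)$. For a right-hand side in $L^6(Q_\tau)$, each of \eqref{N}, \eqref{D} has a unique solution in $W_\tau$ with zero initial value. Its norm is at most $C$ times that of the right-hand side, where $C$ depends also on the modulus of continuity of $d$.

\item[(L2)] \textsc{Schauder theory} \cite[Chapter IV, Theorem 5.3]{LSU}. If $d,\vc b,f\in\cC$, then this solution of \eqref{N} satisfies $\partial_tv,\nabla^2v\in\cC$.

\item[(L3)] \textsc{Krylov--Safonov estimate} \cite{KS}, \cite[Chapter VII]{Lie}. Let $v\in W_\tau$ solve \eqref{N} with measurable coefficients, and let $|v|+|f|\le M$. Then $v$ has on $[\delta,\tau]\times\Om$ a modulus of continuity depending in addition only on $M$ and $\delta>0$. (The estimate at the boundary follows from the interior one by flattening and even reflection.)

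\item[(L4)] \textsc{Systems in divergence form} \cite{DK}. Let $\mathcal A\in C(\overline Q_\tau)$ satisfy the Legendre--Hadamard condition, and let $\mathcal B$ be bounded. If $\vc V\in L^6(0,\tau;W_0^{1,6})$ has zero initial value and
\[
\partial_t\vc V-\Div(\mathcal A\nabla\vc V)+\mathcal B\nabla\vc V=\Div\mathbb G+\vc g,
\]
then $\|\vc V\|_{\cC}\le C(\|\mathbb G\|_{L^6}+\|\vc g\|_{L^6})$, where $C$ depends also on the modulus of continuity of $\mathcal A$. This is the $L^6$ gradient estimate of \cite{DK} followed by the parabolic Morrey embedding, since $\gamma<1-\frac56$.
\end{description}

\section{Local existence and weak-strong uniqueness}\label{s3}

Introduce the scaled temperature $\Xi=\int_0^\vt\kappa(z)\dd z$. This change of variable is a $C^2$ diffeomorphism of $(0,\infty)$, so it preserves positive functions in $W_\tau$. Equations \eqref{heat} and \eqref{mom} become
\begin{align}
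D_t\Xi-d\,\Delta\Xi&=g:=d\Big(\frac\mu2|\tA|^2-\vt p_\vt\Div\vu\Big),\qquad d=\frac{\kappa}{\vr e_\vt},\label{Xi}\\
D_t\vu-\frac\mu\vr L\vu&=\vc f:=\frac1\vr\big(\mu'\tA\nabla\vt-p_\vt\nabla\vt-p_\vr\nabla\vr\big).\label{u}
\end{align}

\subsection{First a priori bounds}

Let $\vu\in W_\tau$ vanish on $\partial\Omega$, and let $X$ be its flow: $\partial_tX=\vu(t,X)$, $X(0,y)=y$. By \eqref{emb}, the maps $X(t,\cdot)$ are diffeomorphisms of $\Om$, bounded in $C^{1+\gamma}$ together with their inverses. For positive $\vr_0\in W^{1,6}(\Omega)$, the solution of \eqref{mass} is
\begin{equation}\label{rho}
\log\vr(t,X(t,y))=\log\vr_0(y)-\int_0^t\Div\vu(\sigma,X(\sigma,y))\dd\sigma .
\end{equation}
This formula and its gradient in $y$ give
\begin{equation}\label{tr}
C^{-1}\le\vr\le C,\qquad |D_t\vr|\le C,\qquad \|\nabla\vr(t)\|_{L^6}\le C\big(1+\|\vu\|_{W_t}\big),
\end{equation}
where $C$ depends only on $\Omega$, $\vr_0$ and upper bounds for $\tau$ and $|\nabla\vu|$. As $W^{1,6}(\Omega)\subset C^{1/2}(\Om)$, these inequalities also bound $\vr$ in $\cC$ and in $W^{1,6}(Q_\tau)$.

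A \emph{strong solution} on $[0,\tau]$ consists of $\vt,\vu\in W_\tau$, with $\vt>0$ on $\overline Q_\tau$, and the density \eqref{rho}, such that \eqref{bc}, \eqref{Xi} and \eqref{u} hold.

For a strong solution, $d,\vu,g\in\cC$. The function $t\Xi$ solves \eqref{N} with right-hand side $tg+\Xi$ and zero initial value. By (L2), its derivatives $\partial_t(t\Xi)$ and $t\nabla^2\Xi$ belong to $\cC$, and the latter vanishes at $t=0$. Together with \eqref{Xi}, this yields
\begin{equation}\label{theta}
\partial_t\vt,\ \nabla^2\vt\in C((0,\tau]\times\Om),\qquad |D_t\vt|\le Ct^{\gamma/2-1}.
\end{equation}

\subsection{Local existence of strong solutions}

Let $\vc z_*=(\Xi_*,\vu_*)\in W_{\tau_*}$ satisfy the boundary conditions, with $\Xi_*(0,\cdot)>0$ on $\Om$. We seek a strong solution with the initial values $\vr_0$ and $\vc z_*(0)$. For $\tau\le\tau_*$, consider
\[
B=\big\{\vc z=(\Xi,\vu)\in W_\tau:\ \vc z\text{ satisfies the boundary conditions},\ \vc z(0)=\vc z_*(0),\ \|\vc z-\vc z_*\|_{W_\tau}\le1\big\}.
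\]
This set is convex, and it is compact in $C([0,\tau];C^1(\Om))$.

Given $\vc z\in B$, define $\vr$ by \eqref{rho}. By \eqref{emb} and \eqref{tr}, the following hold uniformly in $\vc z$ and in small $\tau$. The function $\Xi$ stays in a compact subset of $(0,\infty)$. The coefficients $d$, $\mu/\vr$ and $\vu$ are bounded in $\cC$, and the first two are bounded below by a positive constant. The right-hand sides $g,\vc f$ are bounded in $L^\infty(0,\tau;L^6)$.

Let $\mathcal T\vc z$ solve the linear problems \eqref{N}, \eqref{D} with these coefficients and right-hand sides, and with initial value $\vc z_*(0)$. Applying (L1) to $\mathcal T\vc z-\vc z_*$, we get
\[
\|\mathcal T\vc z-\vc z_*\|_{W_\tau}\le C\big(\tau^{1/6}+\|\vc z_*\|_{W_\tau}\big)\le1
\]
for small $\tau$. Thus $\mathcal T$ maps $B$ into itself.

If $\vc z_n\to\vc z$ in $B$, then the densities and the coefficients converge uniformly, and the right-hand sides converge weakly in $L^6$. Every limit point of $\mathcal T\vc z_n$ therefore solves the limit problem, and equals $\mathcal T\vc z$ by uniqueness. So $\mathcal T$ is continuous, and Schauder's fixed point theorem applies.

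\begin{Proposition}\label{loc}
For $\vr_0\in W^{1,6}(\Omega)$ positive on $\Om$ and $\vc z_*$ as above, there is a strong solution on some interval $[0,\tau]$, $\tau>0$, with initial values $\vr_0$ and $\vc z_*(0)$.
\end{Proposition}

Since $W^{3,2}\subset W^{2,6}$, this covers the data of Theorem \ref{main}: take $\vc z_*$ independent of time.

\subsection{Weak-strong uniqueness}

Let $\{\vr,\vt,\vu\}$ be a dissipative solution and $\{r,\Theta,\vU\}$ a strong solution with the same data. A tilde marks quantities evaluated at the strong solution; in particular $\tilde D_t=\partial_t+\vU\cdot\nabla$. Put $\vw=\vU-\vu$ and $\lambda=\vt/\Theta$. We shall show that $\cE=0$.

\medskip\noindent{\bf Step 1: coercivity.}
Fix a compact rectangle $K\subset(0,\infty)^2$ whose interior contains the range of $(r,\Theta)$. The thermodynamic part of $E$ is the sum of $H_\Theta(\vr,\vt)-H_\Theta(\vr,\Theta)$ and the first order Taylor remainder of $H_\Theta(\cdot,\Theta)$ at $r$. We have
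\[
\partial_\vt H_\Theta=\vr e_\vt(1-\Theta/\vt),\qquad \partial_\vr^2H_\Theta(\vr,\Theta)=p_\vr(\vr,\Theta)/\vr,
\]
and $p_\vr(\vr,\Theta)\ge c\vr^{2/3}$ for large $\vr$ by \eqref{P}. So \eqref{stab} gives
\begin{equation}\label{coer}
E\ge\frac12\vr|\vw|^2+c\begin{cases}|\vr-r|^2+|\vt-\Theta|^2&\text{if }(\vr,\vt)\in K,\\ 1+\vr^{5/3}+\vt^4&\text{otherwise.}\end{cases}
\end{equation}
Hence an expression is $O(E)$ if it vanishes quadratically at $(r,\Theta)$ and is $O(1+\vr^{5/3}+\vt^4)$.

\medskip\noindent{\bf Step 2: the strong solution is admissible in \eqref{rei}.}
The test functions $\{1,1,0\}$ show that the dissipation is integrable and that $\vr|\vu|^2\in L^\infty(0,T;L^1)$. In particular, $\cE$ is bounded in time. By \eqref{growth} and \eqref{class}, the factors of $\nabla\vU$ and $\nabla\Theta$ in $I$ are integrable, and the factors of the remaining derivatives lie in $L^{6/5}$.

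Cut $\vU$ off near $\partial\Omega$, extend all three functions, and mollify. The approximations converge in $W^{1,6}(Q_\tau)$, hence uniformly. The spatial gradients of those of $\Theta$ and $\vU$ stay bounded, because $|\vU|\le C\operatorname{dist}(x,\partial\Omega)$. Dominated convergence now gives \eqref{rei} for $\{r,\Theta,\vU\}$, with $\cE(0)=0$.

\medskip\noindent{\bf Step 3: cancellations.}
Let $\eta=|\tilde D_t\vU|+|\nabla\tilde p|\in L^6(Q_\tau)$. Write $A\simeq A'$ if $|\int_\Omega(A-A')\dd x|\le C\mathcal R$, where
\[
\mathcal R=\big(1+\|\tilde D_t\Theta\|_{L^\infty}\big)\cE+\int_\Omega\big(\vr|s-\tilde s|+\eta|\vr-r|\big)|\vw|\dd x .
\]
Since $D_t=\tilde D_t-\vw\cdot\nabla$, the momentum equation for $\vU$ gives the first of the relations
\begin{align*}
\vr\vw\cdot D_t\vU&\simeq r\vw\cdot\tilde D_t\vU\simeq-\tilde\tS:\nabla\vw-\vw\cdot\nabla\tilde p,\\
\vr(s-\tilde s)D_t\Theta&\simeq\vr(s-\tilde s)\tilde D_t\Theta,\\
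\Big(1-\frac\vr r\Big)\partial_t\tilde p-\frac\vr r\vu\cdot\nabla\tilde p&\simeq\Big(1-\frac\vr r\Big)\tilde D_t\tilde p-\vu\cdot\nabla\tilde p .
\end{align*}
As $-(\vw+\vu)\cdot\nabla\tilde p\simeq\tilde p\Div\vU$, it follows that
\[
I\simeq\Big[(\tilde p-p)\Div\vU-\vr(s-\tilde s)\tilde D_t\Theta+\Big(1-\frac\vr r\Big)\tilde D_t\tilde p\Big]+\tS:\nabla\vU-\tilde\tS:\nabla\vw+\kappa\nabla\log\vt\cdot\nabla\Theta .
\]
In the bracket, expand $p$ and $\vr(s-\tilde s)$ to first order at $(r,\Theta)$. The remainders are $O(E)$ by \eqref{growth}. The terms containing $\vr-r$ cancel, because $\tilde D_t\tilde p=-r\tilde p_\vr\Div\vU+\tilde p_\vt\tilde D_t\Theta$ and $r^2\tilde s_\vr=-\tilde p_\vt$. By \eqref{heat} and \eqref{bc}, what is left of the bracket is
\[
-(\vt-\Theta)\big(r\tilde s_\vt\tilde D_t\Theta+\tilde p_\vt\Div\vU\big)\simeq-(\lambda-1)\tilde\tS:\nabla\vU+\tilde\kappa\nabla\lambda\cdot\nabla\Theta .
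\]
Moving all viscous and thermal terms to the left of \eqref{rei}, we obtain
\begin{equation}\label{rei2}
\cE(\tau)+\int_0^\tau\!\!\int_\Omega(I_\mu+I_\kappa)\dd x\dd t\le C\int_0^\tau\mathcal R\dd t,
\end{equation}
where
\begin{align*}
I_\mu&=\frac{\mu}{2\lambda}|\tA-\lambda\tilde\tA|^2+\frac{\mu-\tilde\mu}2(\tA-\lambda\tilde\tA):\tilde\tA,\\
I_\kappa&=\Theta\kappa|\nabla\log\lambda|^2+(\kappa-\lambda\tilde\kappa)\nabla\Theta\cdot\nabla\log\lambda .
\end{align*}

\medskip\noindent{\bf Step 4: Gronwall's lemma.}
By \eqref{coef}, the quantities $\lambda(\mu-\tilde\mu)^2/\mu$, $(\kappa-\lambda\tilde\kappa)^2/\kappa$ and $(\lambda-1)^2$ are $O(E)$, and $\mu/\lambda\ge c(1+\vt)^{\Lambda-1}$. Young's inequality therefore gives
\[
I_\mu+I_\kappa\ge c(1+\vt)^{\Lambda-1}|\tA(\nabla\vw)|^2-CE .
\]
Now use H\"older's inequality with $\vt\in L^\infty(0,T;L^4)$, then Korn's inequality in $W^{1,\alpha}_0$ (the Calder\'on--Zygmund estimate for $L\vw=\Div\tA(\nabla\vw)$ in $\R^3$), and then $W^{1,\alpha}\subset L^4$:
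\[
\int_\Omega(I_\mu+I_\kappa)\dd x+C\cE\ge c\|\tA(\nabla\vw)\|_{L^\alpha}^2\ge c\|\vw\|_{L^4}^2 .
\]
To estimate $\mathcal R$, note that \eqref{growth} and \eqref{coer} imply
\[
\vr|s-\tilde s|\le C(E^{1/2}+E^{3/4}),\qquad |\vr-r||\vw|\le C\big(E^{1/2}|\vw|+E^{2/3}|\vw|^{2/3}\big);
\]
for large $\vr$, write $\vr|\vw|=\vr^{5/6}(\vr|\vw|^2)^{1/6}|\vw|^{2/3}$. Since $\cE$ is bounded, the inequalities of H\"older and Young yield
\[
\mathcal R\le\ep\|\vw\|_{L^4}^2+C_\ep\big(1+\|\tilde D_t\Theta\|_{L^\infty}+\|\eta\|_{L^6}^2\big)\cE .
\]
The factor of $\cE$ is integrable in time by \eqref{theta}. With $\ep$ small, \eqref{rei2} and Gronwall's lemma give $\cE=0$. In view of \eqref{coer}, we have proved:

\begin{Proposition}\label{ws}
A dissipative solution and a strong solution with the same data agree a.e.\ on their common interval of existence.
\end{Proposition}

\section{Conditional regularity}\label{s4}

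Take the dissipative solution of Theorem \ref{main}. Let $T_*$ be the supremum of the times $\tau\le T$ such that it agrees with a strong solution on $[0,\tau]$. By Propositions \ref{loc} and \ref{ws}, $T_*>0$. We show that the solution is strong on the closed interval $[0,T_*]$ and that $T_*=T$. Constants below are independent of $\tau<T_*$.

\subsection{Continuity of the density}

By \eqref{G} and \eqref{bc}, the velocity is bounded and uniformly Lipschitz in $x$. So $(t,y)\mapsto(t,X(t,y))$ is a homeomorphism of the compact set $[0,T_*]\times\Om$ onto itself. The integrand in \eqref{rho} is continuous for $\sigma<T_*$ and is bounded by $3G$. By dominated convergence, the right-hand side of \eqref{rho} is continuous on $[0,T_*]\times\Om$. Hence
\begin{equation}\label{key}
\vr\ \text{extends to a positive continuous function on }[0,T_*]\times\Om .
\end{equation}

\subsection{Continuity of the temperature}

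Divide \eqref{heat} by $\vr e_\vt$. By \eqref{stab}, the resulting right-hand side is at least $-2G\vt$. The maximum principle, which applies thanks to \eqref{theta}, gives $\vt\ge\exp(-2Gt)\min\vt_0$. Then $\mu/(\vr e_\vt)\le\mu/(4a\vt^3)$ is bounded, so the right-hand side is at most $C\vt$. Thus $\vt\le\exp(Ct)\max\vt_0$.

Consequently $\Xi$, $d$, $1/d$ and $g$ in \eqref{Xi} are bounded. By (L3), $\Xi$ is uniformly continuous on $[T_*/2,T_*)\times\Om$. So $\vt$ also extends to a positive continuous function on $[0,T_*]\times\Om$.

\subsection{Maximal regularity}

The leading coefficients $d$ and $\mu/\vr$ are now positive and continuous on $[0,T_*]\times\Om$. Therefore (L1) holds for \eqref{Xi} and \eqref{u}, after subtraction of the initial data, with one constant for all $\tau<T_*$.

Since $g$ is bounded, $\Xi\in W_{T_*}$, and $\nabla\vt$ is bounded by \eqref{emb}. Hence $|\vc f|\le C(1+|\nabla\vr|)$. Combining (L1) with \eqref{tr}, we find
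\[
\|\vu\|_{W_\tau}^6\le C+C\int_0^\tau\|\nabla\vr(t)\|_{L^6}^6\dd t\le C+C\int_0^\tau\|\vu\|_{W_t}^6\dd t .
\]
Gronwall's lemma gives $\vu\in W_{T_*}$. The solution is thus strong on $[0,T_*]$.

If $T_*<T$, apply Proposition \ref{loc} with the density $\vr(T_*)$ and with $\vc z_*(t)=(\Xi,\vu)(T_*-t)$. This prolongs the strong solution beyond $T_*$. By Proposition \ref{ws}, the prolongation still agrees with the dissipative solution, contrary to the definition of $T_*$.

\begin{Proposition}\label{glob}
The dissipative solution of Theorem \ref{main} is a strong solution on $[0,T]$.
\end{Proposition}

\section{Conclusion}\label{s5}

The uniqueness statement of Theorem \ref{main} follows from Propositions \ref{ws} and \ref{glob}. In view of \eqref{emb} and \eqref{theta}, it remains to prove the continuity of $\partial_t\vu$, $\nabla\vr$ and $\nabla^2\vu$; that of $\partial_t\vr$ then follows from \eqref{mass}. Here we use $\vr_0\in W^{3,2}\subset C^{3/2}(\Om)$.

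\subsection{The time derivative of the velocity}

Let $\vv=\vu\circ X$, $Y=(\nabla X)^{-1}$ and $J=\det\nabla X$. In Lagrangian coordinates, \eqref{mom} reads
\[
\vr_0\partial_t\vv=\Div(\mathcal A\nabla\vv-\mathbb P),\qquad \mathcal AM=J\,(\mu\circ X)\,\tA(MY)Y^t,\qquad \mathbb P=J\,(p\circ X)\,Y^t .
\]
The tensor $\mathcal A$ is continuous. It satisfies the Legendre--Hadamard condition because $\tA(\zeta\otimes\xi):(\zeta\otimes\xi)\ge|\zeta|^2|\xi|^2$. Moreover $\partial_t\mathcal A,\partial_t\mathbb P\in L^6(Q_T)$, since $\partial_t\nabla X=\nabla\vv$ and $D_t\vr$ are bounded and $D_t\vt\in L^6(Q_T)$.

Denote by a superscript $\delta$ the forward difference quotient in time with step $\delta$. Then $\vv^\delta$ and $\mathbb G=\mathcal A^\delta\nabla\vv(\cdot+\delta)-\mathbb P^\delta$ are bounded in $L^6(Q_{T-\delta})$, uniformly in $\delta$. The field $\vc V=t\vv^\delta$ vanishes at $t=0$ and on $\partial\Omega$, and
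\[
\partial_t\vc V-\Div\big(\vr_0^{-1}\mathcal A\nabla\vc V\big)+(\mathcal A\nabla\vc V)\nabla\vr_0^{-1}=\Div\big(t\vr_0^{-1}\mathbb G\big)-t\,\mathbb G\nabla\vr_0^{-1}+\vv^\delta .
\]
Apply (L4) and let $\delta\to0$. We find that $t\partial_t\vv$ belongs to $\cC$ and vanishes at $t=0$. At time $t$ it is thus $O(t^{\gamma/2})$ in $L^\infty$ and $O(1)$ in $C^\gamma(\Om)$. Since $\partial_t\vv=(D_t\vu)\circ X$, interpolation gives, with $\beta=\gamma/2$,
\begin{equation}\label{acc}
\partial_t\vu\in C((0,T]\times\Om),\qquad \|D_t\vu(t)\|_{C^\beta(\Om)}\le C\omega(t),\quad \omega(t)=t^{\beta/2-1}\in L^1(0,T).
\end{equation}

\subsection{An interior Schauder estimate}

The term $\mu'(\vt)\nabla\vt$ need not be H\"older continuous, so we enlarge $C^\beta$ just enough to contain it. Let $m$ be a bounded, uniformly continuous function on $\R$ that equals $\mu'$ on the range of $\vt$. For $N\ge1$, let $\cZ_N$ be the closed convex hull in $C(\Om)$ of the \emph{generators}
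\[
b_0+b\,m(\phi),\qquad \|b_0\|_{C^\beta},\ \|b\|_{C^\beta},\ \|\phi\|_{C^{1+\beta}}\le N,\qquad |b|\le N|\nabla\phi| .
\]
By the Arzel\`a--Ascoli theorem, $\cZ_N$ is compact. Call a family of functions \emph{tame} if, for each $\chi\in C_c^\infty(\Omega)$, its products with $\chi$ lie in one $\cZ_N$. Vector fields are treated componentwise.

A tame family is locally bounded and locally equicontinuous. Bounded subsets of $C^\beta$ are tame, and so is $\{\mu'(\vt(t))\nabla\vt(t)\}_{t\in[0,T]}$. By convexity, tameness survives sums and integration against measures of bounded mass. It also survives multiplication by a bounded subset of $C^\beta$ and composition with the maps $X(t,\cdot)^{\pm1}$, because these linear operations send generators to generators with a larger $N$.

\begin{Lemma}\label{sch}
Let $\Delta v=\Div\vc g$ in $\Omega$, where $v$ ranges over a bounded subset of $L^\infty(\Omega)$ and $\vc g$ over a tame family. Then the gradients $\nabla v$ form a tame family.
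\end{Lemma}

\noindent{\it Proof.}
Let $R=\nabla\Delta^{-1}\Div$ on $\R^3$; its symbol is $\Pi(\xi)=\xi\otimes\xi/|\xi|^2$. For a cutoff $\chi\in C_c^\infty(\Omega)$, the function $v-\Delta^{-1}\Div(\chi\vc g)$ is bounded, and it is harmonic in the interior of $\{\chi=1\}$. So it suffices to show that the fields $R(\chi\vc g)$ lie in one $\cZ_{N'}$. Since $R$ is linear and continuous on $L^2$, and $\cZ_{N'}$ is convex and compact, we need only treat generators multiplied by a fixed cutoff. The part $b_0$ is covered by the classical $C^\beta$ estimate for $R$.

Consider then $\vc b\,m(\phi)$, with $\vc b$ compactly supported in $\Omega$ and $\phi$ extended to $C^{1+\beta}(\R^3)$. Put $\vc b^\sharp=\Pi(\nabla\phi)\vc b$, and $\vc b^\sharp=0$ where $\nabla\phi=0$. Then $|\vc b^\sharp|\le C|\nabla\phi|$, and $\vc b^\sharp$ is bounded in $C^\beta$ because $|\xi'|\,|\Pi(\xi)-\Pi(\xi')|\le C|\xi-\xi'|$. The lemma follows once we prove
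\begin{equation}\label{claim}
\big\|R(\vc b\,m(\phi))-\vc b^\sharp m(\phi)\big\|_{C^\beta}\le C .
\end{equation}

Fix $x$, and let $\ell$ be the affine Taylor polynomial of $\phi$ at $x$. For a component $b$ of $\vc b$ or $\vc b^\sharp$, write $b(x)=\vc c\cdot\nabla\phi(x)$ with a constant vector $|\vc c|\le C$. If $M'=m$, then
\[
b\,m(\phi)-b(x)\,m(\ell)=\vc c\cdot\nabla\big(M(\phi)-M(\ell)\big)+(b-\vc c\cdot\nabla\phi)\,m(\phi).
\]
At a point $y$, the two differences in parentheses are $O(|y-x|^{1+\beta})$ and $O(|y-x|^\beta)$. For a Schwartz function $\psi$ and $\psi_\ep=\ep^{-3}\psi(\cdot/\ep)$, one integration by parts therefore gives
\begin{equation}\label{freeze}
\psi_\ep*(b\,m(\phi))(x)=b(x)\,\big(\psi_\ep*m(\ell)\big)(x)+O(\ep^\beta).
\end{equation}

Take for $\psi$ a Littlewood--Paley kernel, with $\hat\psi$ supported in an annulus, so that $R\psi$ is a Schwartz function too. Suppose $\nabla\phi(x)\ne0$. The convolution of a Schwartz function with the plane wave $m(\ell)$ depends only on the values of its Fourier transform on the line $\R\nabla\phi(x)$. On that line $\Pi$ is constant, so
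\[
(R\psi)_\ep*m(\ell)=\Pi(\nabla\phi(x))\,\psi_\ep*m(\ell).
\]
Now apply \eqref{freeze} to $R\psi,\vc b$ and to $\psi,\vc b^\sharp$. The main terms agree; if $\nabla\phi(x)=0$, both vanish. Hence
\[
\big\|\psi_\ep*\big(R(\vc b\,m(\phi))-\vc b^\sharp m(\phi)\big)\big\|_{L^\infty}\le C\ep^\beta .
\]
Together with the $L^2$ bound for low frequencies, this is the Littlewood--Paley form of \eqref{claim}. \hfill$\square$

\subsection{Full regularity}

Dividing the momentum equation by $\mu$, we have for a.a.\ $t$
\begin{equation}\label{ell}
L\vu-\nabla\frac p\mu=\vc h:=\frac\vr\mu D_t\vu+\frac{p\,\mathbb I-\mu\tA}{\mu^2}\,\mu'(\vt)\nabla\vt .
\end{equation}
By \eqref{acc}, the family $\vc h/\omega$, indexed by $t$, is tame. The effective flux $F=\frac43\Div\vu-p/\mu$ is bounded and satisfies $\Delta F=\Div\vc h$. By Lemma \ref{sch}, $\nabla F/\omega$ is tame. Consequently
\[
\nabla\Div\vu=k_0\nabla\log\vr+\vc k,\qquad k_0=\frac{3\vr p_\vr}{4\mu},\qquad \vc k=\frac34\Big(\nabla F+\partial_\vt\Big(\frac p\mu\Big)\nabla\vt\Big),
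\]
where $k_0$ is bounded in $C^\beta$ and $\vc k/\omega$ is tame.

By \eqref{rho}, the field $\zeta=\nabla_y(\log\vr\circ X)$ satisfies
\begin{equation}\label{ode}
\partial_t\zeta=-(\nabla X)^t(\nabla\Div\vu)\circ X=-(k_0\circ X)\,\zeta-(\nabla X)^t\,\vc k\circ X .
\end{equation}
Solving this linear equation for a.a.\ $y$ gives
\[
\zeta(t)=\exp\Big(-\int_0^tk_0\circ X\Big)\nabla\log\vr_0-\int_0^t\exp\Big(-\int_\sigma^tk_0\circ X\Big)\big[(\nabla X)^t\,\vc k\circ X\big](\sigma)\dd\sigma .
\]
As $\omega$ is integrable, $\zeta$ is tame, and hence so is $\{\nabla\vr(t)\}_{t\in[0,T]}$.

Returning to \eqref{ell}, we see that $\Delta\vu/\omega$ is tame. Lemma \ref{sch}, applied to $\Delta\partial_ju_i=\partial_j\Delta u_i$, shows that $\nabla^2\vu/\omega$ is tame. This holds first for a.a.\ $t$, and then for all $t>0$ by compactness of $\cZ_N$ and continuity of $\nabla\vu$.

Finally, if a function is continuous in $(t,x)$ and its spatial gradients are locally bounded and equicontinuous, then its gradient is continuous in $(t,x)$, by the Arzel\`a--Ascoli theorem. Applied to $\vr$ and $\nabla\vu$, this gives $\nabla\vr\in C([0,T]\times\Omega)$ and $\nabla^2\vu\in C((0,T]\times\Omega)$. Equations \eqref{mass}, \eqref{mom} and \eqref{heat} now hold pointwise, and so does \eqref{ener}. Theorem \ref{main} is proved.

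\medskip

We close with two comments. First, if $\mu'$ is locally H\"older continuous, Lemma \ref{sch} and the effective flux can be skipped, and the regularity extends to the boundary. After decreasing $\beta$, we have $\|\vc h\|_{C^\beta(\Om)}\le C\omega$. The Dirichlet problem for $L$ gains two derivatives both in $L^6$ and in $C^\beta(\Om)$. Solve \eqref{ell} for $\vu$ and insert the result in the first equality of \eqref{ode}. This gives a linear equation for $\zeta$ whose operator is uniformly bounded on both spaces, and whose forcing is $O(\omega)$ in $C^\beta(\Om)$. Picard iteration converges in both spaces. Hence $\nabla\vr$ and $\nabla^2\vu/\omega$ are bounded in $C^\beta(\Om)$.

Second, the regularity of the data was used only through $\vr_0\in C^{1+\beta}(\Om)$ and $\vt_0,\vu_0\in W^{2,6}(\Omega)$. The bound on the solution in $W^{3,2}$, an intermediate step in \cite{FNS}, is neither needed nor claimed here.

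\end{document}
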